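\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\renewcommand{\AA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Null controllability for a fluid-plate system]
{Null controllability for a coupled system of a viscous fluid and an undamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

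\begin{abstract}
We study the Stokes equations in a periodic channel in two or three dimensions, one wall of which is an undamped elastic plate. The control is a force acting on an arbitrary subset of the fluid with positive measure. We prove that the system is null controllable in time $T$ if and only if $T$ exceeds an explicit multiple of the distance between the control set and the plate.
\end{abstract}

\subjclass[2020]{93B05; 93B07; 74F10; 74K20; 76D07}
\keywords{Plate equation, Stokes system, null controllability, minimal time}

\maketitle

\section{Introduction}

This paper deals with the controllability of a linear system in which a viscous incompressible fluid is bounded by an elastic plate. Such systems describe flows along flexible walls, for instance in blood vessels (see \cite{CDEG} for the nonlinear model). The plate has no damping of its own, and no control acts on it. We ask whether a force applied to a small portion of the fluid can bring both the fluid and the plate exactly to rest.

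Mathematically, the system couples a parabolic and a dispersive equation across an interface. Approximate controllability for hydro-elastic models goes back to \cite{LZ} and \cite{OP}. The results on null controllability known to us change the structure in such a way that the whole system becomes parabolic. In \cite{Le}, the beam is replaced by a finite-dimensional approximation. The closest work is that of Buffe and Takahashi \cite{BT1,BT2}, who add structural damping to the beam. In the two-dimensional periodic channel they prove local null controllability of the nonlinear problem in arbitrarily short time, in \cite{BT2} with a single control in the fluid. Without damping, fluid-plate semigroups are still exponentially stable \cite{CR} and of Gevrey class \cite{BaT}, but they are not analytic. For the related one-dimensional heat-wave system, a control on the parabolic side cannot steer all states of finite energy to rest \cite{ZZ}. As far as we know, it has remained open whether the system with an undamped plate is null controllable from the fluid in any time at all.

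A related coupling appears in the work of Denk and Kammerlander \cite{DK}. They showed that an undamped plate is stabilized by a parabolic medium which touches it only along an interface. Their device is to subtract the solution of a purely parabolic problem from the solution of the resolvent equation, so that the remainder is forced only in the undamped part and on the interface. We carry out a similar subtraction in a whole sector of the complex plane (a reduction to the beam is also used in \cite{BaT}). It yields the exact amount of damping which the plate receives from the fluid, and this amount decides the control problem.

Let $n\in\{2,3\}$, $L>0$, $\T:=\R/2\pi\Z$ and $\Omega:=\T^{n-1}\times(0,L)$, with points $(x,y)$. The plate is $\Gamma:=\{y=0\}$, and $\Gamma_1:=\{y=L\}$ is a rigid wall. The control set $\omega\subset\Omega$ is any measurable set of positive measure, and
\[ d:=\operatorname*{ess\,inf}_{(x,y)\in\omega} y \]
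is its essential distance from the plate, see Figure~\ref{fig1}.

\begin{figure}[ht]
\begin{tikzpicture}[x=3em,y=3em]
\draw[very thick] (0,0)--(6,0) node[right]{$\Gamma$};
\draw (0,2)--(6,2) node[right]{$\Gamma_1$};
\draw[dashed] (0,0)--(0,2) (6,0)--(6,2);
\draw (4,1.3) ellipse (0.6 and 0.3);
\draw[<->] (4,0)--node[right]{$d$}(4,1);
\node at (4,1.3){$\omega$};
\node at (1.5,1){$\Omega$};
\end{tikzpicture}
\caption{The periodic channel and the control set.\label{fig1}}
\end{figure}

The velocity $v=(v',v_n)$, the pressure $q$ and the displacement $\eta$ of the plate satisfy
\begin{align}
\partial_tv-\Delta v+\nabla q&=\chi_\omega f,\quad \div v=0 &&\text{in }(0,T)\times\Omega,\label{1-1}\\
\partial_t^2\eta+\alpha^2\Delta_x^2\eta&=-q &&\text{on }(0,T)\times\Gamma,\label{1-2}
\end{align}
together with the boundary and coupling conditions
\begin{equation}\label{1-3}
v=0\ \text{ on }\Gamma_1,\qquad v'=0,\quad v_n=\partial_t\eta\ \text{ on }\Gamma .
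\end{equation}
Here $\alpha>0$ measures the stiffness of the plate, and $f$ is the control. The displacement has mean zero, and \eqref{1-2} fixes the additive constant in $q$. For $f=0$, the energy
\[ E(t):=\frac12\int_\Omega|v|^2\,dx\,dy+\frac12\int_\Gamma|\partial_t\eta|^2+\alpha^2|\Delta_x\eta|^2\,dx \]
obeys $E'(t)=-\|\nabla v\|_{L^2(\Omega)}^2$, so all dissipation takes place in the fluid. The system is called \emph{null controllable in time $T>0$} if for every initial state of finite energy there is $f\in L^2((0,T)\times\omega)^n$ with $E(T)=0$.

The main result is Theorem~\ref{main}. It says that \eqref{1-1}--\eqref{1-3} is null controllable in time $T$ if and only if
\begin{equation}\label{1-4}
T>\frac d\gamma,\qquad\text{where }\ \gamma:=\frac{1+\Re\sqrt{1+i\alpha}}2 .
\end{equation}
Thus there is a minimal time, although both equations have infinite speed of propagation, and it does not depend on the size or the shape of $\omega$. The reason is that a plate mode with wave number $\kappa$ decays like $e^{-\gamma\kappa t}$ and penetrates the fluid like $e^{-\kappa y}$. Minimal times are known for other equations from \cite{Do} and \cite{BCG}. As dissipation and cost of observation are of the same order, the iteration of Lebeau and Robbiano \cite{LR} does not apply to the plate modes. The nonlinear problem is not treated here.

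In Section~2, we split the semigroup into an analytic part and a family of plate modes. In Section~3, the analyticity of the velocity in space is used to observe the analytic part and to obtain a first, rough bound for the plate modes. In Section~4, this bound is improved to the optimal one, and the main theorem follows.

\section{The spectrum of the coupled system}

All spaces are complex, and the measure on $\T^{n-1}$ has total mass one. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for norms and scalar products in $L^2$ and in the state space, and $\tr\phi:=\phi_n|_\Gamma$. The letters $c,C$ denote positive constants which may change from line to line. With $\zeta:=\partial_t\eta$, the state $U=(v,\eta,\zeta)$ belongs to
\begin{align*}
\HH:=\Big\{(v,\eta,\zeta)\in L^2(\Omega)^n\times H^2(\Gamma)\times L^2(\Gamma):\ &\div v=0,\ v_n|_{\Gamma_1}=0,\\
&\tr v=\zeta,\ \textstyle\int_\Gamma\eta\,dx=0\Big\},
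\end{align*}
where $\|U\|^2:=\|v\|^2+\alpha^2\|\Delta_x\eta\|^2+\|\zeta\|^2$. Let
\[ V:=\{\phi\in H^1(\Omega)^n:\ \div\phi=0,\ \phi|_{\Gamma_1}=0,\ \phi'|_\Gamma=0,\ \tr\phi\in H^2(\Gamma)\} \]
and $V_0:=\{\phi\in V:\tr\phi=0\}$. We say that $U\in D(\AA)$ and $\AA U=(\tilde v,\zeta,\tilde\zeta)$ if $U\in\HH$, $v\in V$, $(\tilde v,\zeta,\tilde\zeta)\in\HH$ and
\begin{equation}\label{2-1}
\langle\tilde v,\phi\rangle+\langle\tilde\zeta,\tr\phi\rangle=-\langle\nabla v,\nabla\phi\rangle-\alpha^2\langle\Delta_x\eta,\Delta_x\tr\phi\rangle\quad(\phi\in V).
\end{equation}
With $\CC U:=v|_\omega\in L^2(\omega)^n$, the weak form of \eqref{1-1}--\eqref{1-3} is $\partial_tU=\AA U+\CC^*f$.

\begin{remark}\label{R1}
a) The pairs $(\phi,\tr\phi)$ with $\phi\in V$ are dense among the pairs $(v,\zeta)$ occurring in $\HH$. To see this, truncate the Fourier series in $x$ and subtract a smooth solenoidal lifting of $\zeta$. What remains is solenoidal with zero normal trace, and is therefore an $L^2$-limit of fields in $V_0$. Hence \eqref{2-1} determines $\AA U$.

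b) Taking $\phi\in V_0$ in \eqref{2-1}, we get $\tilde v=\Delta v-\nabla q$ for some pressure $q$. The $H^2$-estimate for the stationary Stokes problem gives
\begin{equation}\label{2-2}
\|v\|_{H^2(\Omega)}\le C\big(\|\tilde v\|+\|\zeta\|_{H^{3/2}(\Gamma)}\big)\le C\|\AA U\|.
\end{equation}
\end{remark}

\begin{theorem}\label{gen}
The operator $\AA$ generates a contraction semigroup $(\TT(t))_{t\ge0}$ on $\HH$. Set
\[ I_\tau(U):=\Big(\int_0^\tau\|\CC\TT(t)U\|^2\,dt\Big)^{1/2}. \]
Then \eqref{1-1}--\eqref{1-3} is null controllable in time $T$ if and only if
\begin{equation}\label{obs}
\|\TT(T)U\|\le C\,I_T(U)\quad(U\in\HH).
\end{equation}
\end{theorem}

\begin{proof}
The choice $\phi=v$ in \eqref{2-1} gives $\Re\langle\AA U,U\rangle=-\|\nabla v\|^2$. After substituting $\eta=\tr v+F_1$, the equation $(1-\AA)U=(F_0,F_1,F_2)$ becomes a variational problem on $V$ for the coercive form
\[ \langle v,\phi\rangle+\langle\nabla v,\nabla\phi\rangle+\langle\tr v,\tr\phi\rangle+\alpha^2\langle\Delta_x\tr v,\Delta_x\tr\phi\rangle . \]
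The first assertion now follows from the theorems of Lax--Milgram and Lumer--Phillips.

Let $J(v,\eta,\zeta):=(v,-\eta,\zeta)$. By \eqref{2-1}, $J\AA$ is symmetric, so $J\AA J\subset\AA^*$. Both operators are generators, hence they coincide. Null controllability is equivalent to \eqref{obs} with $\TT^*$ in place of $\TT$ (\cite{TW}, Section~11.2). Since $\TT(t)^*=J\TT(t)J$ and $\CC J=\CC$, this is \eqref{obs}.
\end{proof}

Fourier series in $x$ give orthogonal decompositions $\HH=\bigoplus\HH_k$ and $\AA=\bigoplus\AA_k$, where $k\in\Z^{n-1}$. In $\HH_0$ only $v'$ is nonzero, and $\AA_0$ is the Dirichlet Laplacian on $(0,L)$.

Now let $k\ne0$ and $\kappa:=|k|$. We work in the $k$-th mode and identify functions on $\Gamma$ with their Fourier coefficients. Let $\mathbb P$ be the Leray projection and $A_k\le-\kappa^2$ the selfadjoint Stokes operator with no-slip conditions on both walls. Put
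\[ a_z(u,\phi):=z\langle u,\phi\rangle+\langle\nabla u,\nabla\phi\rangle . \]
For $z\in\C\setminus(-\infty,-\kappa^2]$ there is a unique $e_z\in V$ with $\tr e_z=1$ and $a_z(e_z,\phi)=0$ for all $\phi\in V_0$. The number $\Lambda(z):=a_z(e_z,\phi)$ is the same for all $\phi\in V$ with $\tr\phi=1$, and it is holomorphic in $z$. We set
\[ D(z):=z^2+z\Lambda(z)+\alpha^2\kappa^4,\qquad \Sigma:=\{z\in\C:|\arg z|\le3\pi/4\}\cup\{0\}. \]

\begin{lemma}\label{res}
The following statements hold for $z\in\Sigma$, with constants independent of $z$ and $k\neq0$.

a) We have $\|e_z\|\le C$ and $|\Lambda(z)|\le C\kappa^{-1}(|z|+\kappa^2)$.

b) If $D(z)\ne0$, then $z\in\rho(\AA_k)$ and
\begin{equation}\label{2-3}
\|(z-\AA_k)^{-1}\|\le C\,\frac{|z|+\kappa^2}{|D(z)|}.
\end{equation}
If $D(z)=0$, then the kernel of $z-\AA_k$ is spanned by $\Phi_{z,k}:=(e_z,z^{-1},1)$.
\end{lemma}

\begin{proof}
a) Let $\psi$ be smooth, equal to $1$ near $0$ and to $0$ on $[L/2,\infty)$. The field $\ell:=(ik\kappa^{-1}\psi'(\kappa y),\psi(\kappa y))e^{ik\cdot x}$ belongs to $V$, has trace $1$, and satisfies $\|\nabla^j\ell\|\le C\kappa^{j-1/2}$ for $j=0,1,2$. We have
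\[ e_z=\ell-(z-A_k)^{-1}\mathbb P(z\ell-\Delta\ell). \]
By the spectral theorem, $\|\nabla^j(z-A_k)^{-1}\|\le C(|z|+\kappa^2)^{j/2-1}$ for $j=0,1$. Thus $\|\nabla^je_z\|\le C\kappa^{-1/2}(|z|+\kappa^2)^{j/2}$ for $j=0,1$, and the bound for $\Lambda(z)=a_z(e_z,\ell)$ follows.

b) The equation $(z-\AA_k)U=F=(F_0,F_1,F_2)$ means that $z\eta-\zeta=F_1$ and
\begin{equation}\label{2-4}
a_z(v,\phi)+(z\zeta+\alpha^2\kappa^4\eta)\,\overline{\tr\phi}=\langle F_0,\phi\rangle+F_2\,\overline{\tr\phi}\quad(\phi\in V).
\end{equation}
Similarly to \cite{DK}, we subtract the solution $v^0:=(z-A_k)^{-1}\mathbb PF_0$ of the purely parabolic problem. Then \eqref{2-4} holds for all $\phi\in V_0$ if and only if $v-v^0=\zeta e_z$. It remains to test with $\phi=e_{\bar z}$. As $a_z(v^0,e_{\bar z})=0$, this gives
\[ (z+\Lambda(z))\zeta+\alpha^2\kappa^4\eta=b:=\langle F_0,e_{\bar z}\rangle+F_2 . \]
For $F=0$ we obtain the statement on the kernel. If $D(z)\neq0$, the unique solution is
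\[ \eta=\frac{b+(z+\Lambda(z))F_1}{D(z)},\qquad \zeta=\frac{zb-\alpha^2\kappa^4F_1}{D(z)} . \]
Now \eqref{2-3} follows from a), from $|b|+\kappa^2|F_1|+(|z|+\kappa^2)\|v^0\|\le C\|F\|$, and from $|D(z)|\le C(|z|+\kappa^2)^2$.
\end{proof}

Let $\sigma_0:=\sqrt{1+i\alpha}$ and note that $\Re\sigma_0>1$. We fix $\delta\in(0,\alpha/2)$ such that $\Re\sqrt{1+s}>1$ for $|s-i\alpha|\le\delta$. The discs $B^\pm:=\{z:|z\mp i\alpha\kappa^2|<\delta\kappa^2\}$ lie in $\Sigma$.

\begin{lemma}\label{eig}
There is $\kappa_0\geq1$ such that the following holds for $\kappa\ge\kappa_0$.

a) On $\Sigma\setminus(B^+\cup B^-)$ we have $|D(z)|\ge c(|z|+\kappa^2)^2$. In $B^\pm$, the function $D$ has exactly one zero $z^\pm_\kappa$. It is simple and depends on $k$ only through $\kappa$.

b) We have $z_\kappa^-=\overline{z_\kappa^+}$, $\Re z_\kappa^+=-\gamma\kappa+O(1)$ and
\[ \Im z^+_\kappa\ge\frac\alpha2\kappa^2,\qquad \Im(z^+_\kappa-z^+_{\kappa'})\ge\frac\alpha2(\kappa^2-\kappa'^2)\quad(\kappa\ge\kappa'\ge\kappa_0). \]

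c) For $z=z_\kappa^\pm$ we have $|e_z(x,y)|\le Ce^{-\kappa y}$ in $\Omega$. The last component of $e_z$ is $w_z(y)e^{ik\cdot x}$, where $w_z$ depends only on $z$. On every compact subset of $(0,L)$, we have $|w_z(y)|\ge ce^{-\kappa y}$ for all sufficiently large $\kappa$.
\end{lemma}

\begin{proof}
On $\Sigma\setminus(B^+\cup B^-)$ we have $|z^2+\alpha^2\kappa^4|\ge c(|z|+\kappa^2)^2$, whereas $|z\Lambda(z)|\le C\kappa^{-1}(|z|+\kappa^2)^2$. With Rouch\'e's theorem, this gives the first claims in a).

Put $\mu:=\sqrt{\kappa^2+z}$, and let $w$ solve
\[ (\partial_y^2-\kappa^2)(\partial_y^2-\mu^2)w=0,\qquad w(0)=1,\quad w'(0)=w(L)=w'(L)=0 . \]
The field $(ik\kappa^{-2}w',w)e^{ik\cdot x}$ solves the homogeneous Stokes resolvent equation with pressure $\kappa^{-2}(w'''-\mu^2w')e^{ik\cdot x}$, so it equals $e_z$. By Green's formula, $\Lambda(z)$ is the pressure on $\Gamma$, that is, $\Lambda(z)=\kappa^{-2}w'''(0)$. Hence $D$ depends only on $\kappa$, and $D(\bar z)=\overline{D(z)}$. From now on, $\kappa$ may be any large real number.

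Let $z=\kappa^2s$ with $|s-i\alpha|\le\delta$, and put $\sigma:=\sqrt{1+s}$, $E_1:=e^{-\kappa L}$, $E_2:=e^{-\sigma\kappa L}$. Then
\begin{equation}\label{2-5}
w(y)=c_1e^{-\kappa y}+c_2e^{-\sigma\kappa y}+c_3e^{-\kappa(L-y)}+c_4e^{-\sigma\kappa(L-y)},
\end{equation}
and the boundary conditions read
\begin{align*}
c_1+c_2+E_1c_3+E_2c_4&=1, & c_1+\sigma c_2-E_1c_3-\sigma E_2c_4&=0,\\
E_1c_1+E_2c_2+c_3+c_4&=0, & E_1c_1+\sigma E_2c_2-c_3-\sigma c_4&=0.
\end{align*}
As $\sigma\neq1$, this system is regular at $E_1=E_2=0$, with solution $(\sigma-1)^{-1}(\sigma,-1,0,0)$. So the $c_j$ are holomorphic in $(\sigma,E_1,E_2)$ for small $E_1,E_2$, and they differ from these values by $O(e^{-\kappa L})$. Together with \eqref{2-5} and $\Re\sigma>1$, this proves c).

Moreover, $\Lambda(z)=\kappa\big(\sigma(\sigma+1)+r(s,\kappa)\big)$, where $r$ and its first derivatives are $O(e^{-\kappa L/2})$. The equation $D(z)=0$ becomes
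\[ s^2+\alpha^2+\kappa^{-1}s\big(\sigma(\sigma+1)+r(s,\kappa)\big)=0 . \]
By the implicit function theorem, its solution satisfies
\[ s(\kappa)=i\alpha-\frac{\sigma_0(\sigma_0+1)}{2\kappa}+O(\kappa^{-2}),\qquad s'(\kappa)=O(\kappa^{-2}). \]
Since $\Re\sigma_0(\sigma_0+1)=2\gamma$, we get $\Re z_\kappa^+=-\gamma\kappa+O(1)$. Finally, the derivative of $z_\kappa^+=\kappa^2s(\kappa)$ with respect to $\kappa^2$ is $i\alpha+O(\kappa^{-1})$, which gives the rest of b).
\end{proof}

Let $Z:=\{z^\pm_{|k|}:k\in\Z^{n-1},\,|k|\ge\kappa_0\}$, and write $\kappa(z):=|k|$ for $z=z_{|k|}^\pm$. The numbers $\kappa(z)^2$ are integers. After enlarging $\kappa_0$, we have for distinct $z,z'\in Z$
\begin{gather}
-2\gamma\kappa(z)\le\Re z\le-\tfrac\gamma2\kappa(z),\label{2-6}\\
|\Im(z-z')|\ge\tfrac\alpha2\max\{1,|\kappa(z)^2-\kappa(z')^2|\}.\label{2-7}
\end{gather}

\begin{theorem}\label{split}
The operators $\AA^{-1}$ and $\Delta_x\AA^{-1}$ are bounded on $\HH$. There are uniformly bounded projections $\Pi_0$ and $\Pi_z$ $(z\in Z)$, commuting with the semigroup, such that
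\begin{equation}\label{2-8}
\TT(t)U=\TT(t)\Pi_0U+\sum_{z\in Z}e^{zt}\Pi_zU\quad(t>0).
\end{equation}
The range of $\Pi_z$ is spanned by the eigenvectors $\Phi_{z,k}$ with $|k|=\kappa(z)$, and
\begin{equation}\label{2-9}
\|\AA^N\TT(t)\Pi_0\|\le(CN/t)^N\quad(N\in\N,\ t>0).
\end{equation}
\end{theorem}

\begin{proof}
The first claim is \eqref{2-3} at $z=0$. Let $|k|\ge\kappa_0$, and let $\Pi_k^\pm$ be the Riesz projection of $\AA_k$ along $\partial B^\pm$. By \eqref{2-3} and Lemma~\ref{eig}~a), these projections are uniformly bounded, and the resolvent has a simple pole at $z_\kappa^\pm$. So the range of $\Pi_k^\pm$ is the corresponding eigenspace. With $\Pi_k^0:=1-\Pi_k^+-\Pi_k^-$, we obtain
\begin{equation}\label{2-10}
\|(z-\AA_k)^{-1}\Pi_k^0\|\le C(1+|z|)^{-1}\quad(\Re z\ge0).
\end{equation}
Outside the discs this follows from \eqref{2-3}, and inside them from the maximum principle.

For the finitely many remaining $k$ we set $\Pi_k^0:=1$. Then \eqref{2-10} is clear for $k=0$. For $k\ne0$ and $z\neq0$, we use $\Lambda(z)=a_z(e_z,e_z)$ to write
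\[ D(z)/z=z(1+\|e_z\|^2)+\|\nabla e_z\|^2+\alpha^2\kappa^4/z . \]
On $\{\Re z\ge0\}$ this shows that $D$ has no zeros and that $|D(z)|\ge|z|^2-\alpha^2\kappa^4$. Hence \eqref{2-10} holds again.

Let $\Pi_0:=\bigoplus_k\Pi_k^0$, and let $\Pi_z:=\bigoplus_{|k|=\kappa}\Pi_k^\pm$ for $z=z_\kappa^\pm$. By \eqref{2-10}, the semigroup is bounded and analytic on the range of $\Pi_0$, which gives \eqref{2-9}. The series in \eqref{2-8} converges absolutely by \eqref{2-6}.
\end{proof}

\section{A priori estimates from the fluid velocity}

In this section, we bound time averages of a solution by its velocity in $\omega$. The use of Gevrey test functions in time is inspired by \cite{EZ}. The combination of analyticity with a telescoping sum is in the spirit of \cite{Mi} and \cite{AEWZ}. For $U\in\bigcap_jD(\AA^j)$ and $r\ge0$, we set
\[ M_U(r):=\sum_{j=0}^\infty\frac{r^{2j}}{(2j)!}\|\AA^jU\|,\qquad B_U(r):=\sum_{j=0}^\infty\frac{r^{2j}}{(2j)!}\|\CC\AA^jU\| . \]

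We need the following result on propagation of smallness, see \cite{Ve} and \cite{AE}. Suppose that $|\partial^\beta\phi|\le M K^{|\beta|}|\beta|!$ for all $\beta$ in a ball of radius $2\varrho$, and that $E$ is a subset of positive measure of the concentric ball of radius $\varrho/2$. Then $|\phi|\le C\|\phi\|_{L^1(E)}^\theta M^{1-\theta}$ in the concentric ball of radius $\varrho$, where $C$ and $\theta\in(0,1)$ do not depend on $\phi$ and $M$.

\begin{lemma}\label{small}
There are $C>0$ and $\theta\in(0,1)$ such that
\[ \|U\|\le C\,B_U(1)^\theta M_U(1)^{1-\theta} \]
whenever $M_U(1)<\infty$.
\end{lemma}

\begin{proof}
Let $v_j$ be the velocity component of $\AA^jU$. By Remark~\ref{R1}~b), we have $v_{j+1}=\Delta v_j-\nabla q_j$, and taking the divergence gives $\Delta q_j=0$. So $\Delta v_{j+1}=\Delta^2v_j$, and by induction $\Delta^{j+1}v_0=\Delta v_j$. With \eqref{2-2}, we get $\|\Delta^jv_0\|\le C\|\AA^jU\|$ for all $j\geq0$.

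We apply this to $\Delta_x^iU$. The operator $\Delta_x\AA^{-1}$ is bounded and commutes with $\AA^{-1}$, so $\|\Delta_x^i\Delta^jv_0\|\le C^{i+1}\|\AA^{i+j}U\|$. Expanding $\partial_y^{2j}=(\Delta-\Delta_x)^j$, we find
\[ \|\Delta_x^i\partial_y^{2j}v_0\|\le C^{i+j+1}\|\AA^{i+j}U\|\le C^{i+j+1}(2i+2j)!\,M_U(1). \]
The remaining derivatives are estimated by $\|\partial_y\phi\|\le C(\|\phi\|+\|\partial_y^2\phi\|)$ and by $\|\partial_x^\beta\phi\|\le\|\phi\|+\|\Delta_x^i\phi\|$ for $|\beta|\le2i$. The same argument applies to $v_1$. By Sobolev's embedding,
\[ \sup_{\overline\Omega}|\partial^\beta v_l|\le C^{|\beta|+1}|\beta|!\,M_U(1)\quad(l=0,1). \]

Hence $v_0$ and $v_1$ extend analytically to a fixed neighbourhood of $\overline\Omega$, with bounds of the same form. Propagation of smallness along a finite chain of balls gives $\|v_l\|\le C\|v_l\|_{L^2(\omega)}^\theta M_U(1)^{1-\theta}$. Interpolating with the bound in $H^6(\Omega)$ and halving $\theta$, we get the same estimate for $\|v_l\|_{H^3(\Omega)}$. To conclude, note that $\|v_l\|_{L^2(\omega)}\le2B_U(1)$ and $\AA U=(v_1,\tr v_0,\tr v_1)$, so that
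\[ \|U\|\le C\|\AA U\|\le C\big(\|v_0\|_{H^3(\Omega)}+\|v_1\|_{H^3(\Omega)}\big).\qedhere \]
\end{proof}

For vectors of higher regularity, this estimate can be turned into a linear one.

\begin{lemma}\label{lin}
Let $K,K',\varepsilon\ge0$, and assume that
\[ M_U(r)\le K'e^{K(1+r)^4},\qquad B_U(r)\le\varepsilon e^{K(1+r)^4}\quad(r\ge0). \]
Then $\|U\|\le C\varepsilon e^{CK}$, where $C$ is independent of $U,K,K'$ and $\varepsilon$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{small} to $\AA^jU$, multiply by $r^{2j}/(2j)!$ and sum over $j$. By H\"older's inequality and
\[ \sum_{i+j=m}\frac{r^{2j}}{(2i)!\,(2j)!}\le\frac{(r+1)^{2m}}{(2m)!}, \]
we get $M_U(r)\le C\,B_U(r+1)^\theta M_U(r+1)^{1-\theta}$. Iteration from $r=0$ yields
\[ \|U\|\le M_U(m)^{(1-\theta)^m}\prod_{i=0}^{m-1}\big(C^{1/\theta}B_U(i+1)\big)^{\theta(1-\theta)^i}. \]
As $m\to\infty$, the upper limit of the first factor is at most $1$. The claim follows from $\sum_i\theta(1-\theta)^i=1$ and $\sum_i(1-\theta)^i(i+2)^4<\infty$.
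\end{proof}

We fix a function $g\ge0$ of Gevrey order $3/2$ with support in $[0,1]$ and integral $1$. Thus $\|g^{(j)}\|_{L^1}\le(Cj^{3/2})^j$ for $j\ge1$. Integrating by parts $j$ times and optimizing in $j$, we see that $\hat g(\xi):=\int g(t)e^{\xi t}\,dt$ satisfies
\begin{equation}\label{3-1}
|\hat g(\xi)|\le C\exp\big(\max\{\Re\xi,0\}-c|\xi|^{2/3}\big).
\end{equation}
For $N\in\N$, we define the contraction
\[ G_N:=\int_0^1g(t)\,\TT(t/N^2)\,dt . \]

\begin{lemma}\label{filter}
For all $N\in\N$ and $U\in\HH$, we have $\|G_N^NU\|\le C^NI_{1/N}(U)$.
\end{lemma}

\begin{proof}
Let $g_N$ be the $N$-fold convolution of $N^2g(N^2\,\cdot)$. It is supported in $[0,1/N]$, and
\begin{equation}\label{3-2}
\AA^jG_N^NU=(-1)^j\int g_N^{(j)}(t)\,\TT(t)U\,dt .
\end{equation}
We distribute $j$ derivatives so that each of the $N$ factors receives at most $1+j/N$ of them. This gives $\|g_N^{(j)}\|_{L^1}\le\big(CN^2(1+j/N)^{3/2}\big)^j$, and so
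\[ \|g_N^{(j)}\|_{L^2}\le\|g_N^{(j+1)}\|_{L^1}\le N^2C^{j+1}\big(N^{2j}+N^{j/2}j^{3j/2}\big). \]
Using $j^j\le e^jj!$, $(2j)!\ge(j!)^2$ and $\sum_js^j/\sqrt{j!}\le2e^{s^2}$, we obtain
\[ \sum_{j=0}^\infty\frac{r^{2j}}{(2j)!}\|g_N^{(j)}\|_{L^2}\le CN^2\big(e^{CrN}+e^{Cr^4N}\big)\le e^{CN(1+r)^4}. \]
By \eqref{3-2}, the vector $G_N^NU$ satisfies the assumptions of Lemma~\ref{lin} with $K=CN$, $K'=\|U\|$ and $\varepsilon=I_{1/N}(U)$.
\end{proof}

\begin{theorem}\label{rough}
There is $R\ge1$ such that for every $\tau\in(0,1]$ and all $U\in\HH$
\begin{align}
\|\TT(\tau)\Pi_0U\|&\le C_\tau I_\tau(U),\label{3-3}\\
\|\Pi_zU\|&\le C_\tau e^{R\kappa(z)}I_\tau(U)\quad(z\in Z).\label{3-4}
\end{align}
\end{theorem}

\begin{proof}
Let $N\ge1/\tau$. The binomial expansion of $1=(G_N+(1-G_N))^{2N-1}$ can be written as
\[ 1=P_NG_N^N+Q_N(1-G_N)^N , \]
where $P_N$ and $Q_N$ are polynomials in $G_N$ of norm at most $9^N$. From $\|(1-G_N)W\|\le N^{-2}\|\AA W\|$ we get $\|(1-G_N)^NW\|\le N^{-2N}\|\AA^NW\|$. Put $a_N:=\|\AA^N\TT(\tau)\Pi_0U\|$. Then \eqref{2-9} and Lemma~\ref{filter} give
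\[ a_N\le(CN/\tau)^NI_\tau(U)+9^NN^{-2N}a_{2N}. \]
In terms of $F_N:=144^NN^{-2N}a_N$, this reads
\[ F_N\le\Big(\frac C{\tau N}\Big)^NI_\tau(U)+F_{2N}. \]
By \eqref{2-9}, $F_N\to0$ as $N\to\infty$. We sum over $N=2^jN_0$ with $N_0:=\lceil1/\tau\rceil$ and obtain $a_{N_0}\le C_\tau I_\tau(U)$. As $\AA^{-1}$ is bounded, \eqref{3-3} follows.

For $z\in Z$, let $N$ be the smallest integer with $N\ge1/\tau$ and $N^2\ge2|z|$. Then $N\le1+1/\tau+C\kappa(z)$. Since $|\hat g(\xi)-1|\le|\xi|$ for $\Re\xi\le0$, we have $|\hat g(z/N^2)|\ge1/2$. Now \eqref{3-4} follows from Lemma~\ref{filter} and the identity $\Pi_zG_N^NU=\hat g(z/N^2)^N\Pi_zU$.
\end{proof}

\section{Null controllability}

Theorem~\ref{rough} already implies \eqref{obs} for large $T$. To reach the minimal time, we have to replace $R$ in \eqref{3-4} by any number larger than $d$. We begin with two lemmas. The first one rests on the classical fact that sums of two squares have density zero.

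\begin{lemma}\label{count}
Fix $K>0$. For $z_0\in Z$ and $\kappa:=\kappa(z_0)$, let
\[ Z':=\{z\in Z:0<|z-z_0|\le K\kappa\},\qquad p:=\prod_{z\in Z'}\Big(1+\frac{K\kappa}{|z-z_0|}\Big). \]
Then $\#Z'=o(\kappa)$ and $\log p=o(\kappa)$ as $\kappa\to\infty$.
\end{lemma}

\begin{proof}
Each $\kappa(z)^2$ is a sum of two squares. If a prime $l\equiv3\pmod4$ divides such a number, then so does $l^2$. Thus these numbers avoid $l-1$ residue classes modulo $l^2$. By the Chinese remainder theorem, they lie in a periodic set of density $\prod_l(1-(l-1)/l^2)$, where $l$ runs through any finite set of such primes. This density can be made arbitrarily small, because the sum of $1/l$ over all these primes diverges. By \eqref{2-7}, the numbers $\kappa(z)^2$ with $z\in Z'$ lie in an interval of length $4K\kappa/\alpha$, and each of them belongs to at most two points of $Z$. Therefore $r:=\#Z'=o(\kappa)$.

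Again by \eqref{2-7}, the $j$-th closest point of $Z'$ has distance at least $\alpha j/4$ from $z_0$. For $r\geq1$, this gives $p\le(8K\kappa/\alpha)^r/r!\le(C\kappa/r)^r$, and $r\log(C\kappa/r)=o(\kappa)$.
\end{proof}

For the second lemma we use the observability of the Schr\"odinger group on $\T^2$, due to Jaffard \cite{Ja} for open sets and to Burq and Zworski \cite{BZ} in general: if $a\in L^\infty(\T^2)$ is not zero, then $\|u\|\le C\|a\,e^{it\Delta}u\|_{L^2((0,1)\times\T^2)}$ for all $u\in L^2(\T^2)$. In particular,
\begin{equation}\label{4-1}
\|\Psi\|\le C\|a\Psi\|
\end{equation}
for all eigenfunctions $\Psi$ of the Laplacian, with $C$ independent of the eigenvalue. Functions of one variable give the same statement on $\T$.

\begin{lemma}\label{space}
Let $\varepsilon>0$. For all $z\in Z$ with $\kappa(z)$ sufficiently large and all $W$ in the range of $\Pi_z$, we have
\[ \|W\|\le C_\varepsilon e^{(d+\varepsilon)\kappa(z)}\|\CC W\| . \]
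\end{lemma}

\begin{proof}
Let $\Psi$ be the third component of $W$, so that $-\Delta_x\Psi=\kappa(z)^2\Psi$. By the form of the vectors $\Phi_{z,k}$, we have $\|W\|\le C\|\Psi\|$, and the vertical velocity of $W$ is $\Psi(x)w_z(y)$. Choose $0<y_0<y_1<\min\{L,d+\varepsilon\}$ such that $\omega\cap\{y_0<y<y_1\}$ has positive measure. Let $a(x)^2$ be the measure of $\{y\in(y_0,y_1):(x,y)\in\omega\}$. Lemma~\ref{eig}~c) gives $\|\CC W\|\ge ce^{-y_1\kappa(z)}\|a\Psi\|$, and we apply \eqref{4-1}.
\end{proof}

The central estimate separates one eigenvalue from all others at an arbitrarily small exponential cost. It is a variant of the moment method \cite{FR}. Thanks to \eqref{3-4}, only the nearest eigenvalues have to be removed exactly.

\begin{proposition}\label{key}
For every $\tau\in(0,1]$ there is $C_\tau>0$ such that
\[ \|\CC\Pi_zU\|\le C_\tau e^{5\gamma\tau\kappa(z)}I_{2\tau}(U)\quad(z\in Z,\ U\in\HH). \]
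\end{proposition}

\begin{proof}
In this proof, constants may depend on $\tau$. Fix $z_0\in Z$, and write $\kappa:=\kappa(z_0)$ and $I:=I_{2\tau}(U)$. By \eqref{3-4}, we may assume that $\kappa$ is large.

\medskip
\textbf{(i)} \textit{Removal of the analytic part.}
For $t\in(0,\tau)$, let
\[ Y(t):=\sum_{z\in Z}e^{z(\tau+t)}\CC\Pi_zU=\CC\TT(\tau+t)U-\CC\TT(t)\TT(\tau)\Pi_0U . \]
By \eqref{3-3}, we have $\|Y\|_{L^2((0,\tau);L^2(\omega))}\le CI$.

\medskip
\textbf{(ii)} \textit{Construction of a test function.}
Put $N:=\lceil R\kappa\rceil$ and $K:=8eR/\tau$, and let $Z'$ and $p$ be as in Lemma~\ref{count}. For large $\kappa$ we have $\#Z'\le N$. Let $b$ be the indicator function of $(0,\tau/2N)$, normalized to have integral $1$. Its derivative is a measure of total variation $4N/\tau\le K\kappa/e$. We define
\[ h:=\underbrace{b*\dots*b}_{N\text{ factors}}*\,\tfrac2\tau g\big(\tfrac2\tau\,\cdot\big),\qquad
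\vartheta(t):=e^{-z_0t}\prod_{z'\in Z'}\Big(1+\frac{\partial_t}{z'-z_0}\Big)h(t). \]
Both functions are smooth and supported in $[0,\tau]$. We let each of the first-order operators act on a different factor $b$. With Young's inequality and \eqref{2-6}, this gives
\begin{equation}\label{4-2}
\|\vartheta\|_{L^2}\le Cp\,e^{2\gamma\tau\kappa}.
\end{equation}
For $z\in Z$ and $\xi:=z-z_0$, integration by parts yields
\[ \hat\vartheta(z):=\int\vartheta(t)e^{zt}\,dt=\hat b(\xi)^N\,\hat g(\tau\xi/2)\prod_{z'\in Z'}\Big(1-\frac{\xi}{z'-z_0}\Big), \]
where $\hat b(\xi):=\int b(t)e^{\xi t}\,dt$. In particular, $\hat\vartheta(z_0)=1$, and $\hat\vartheta$ vanishes on $Z'$.

\medskip
\textbf{(iii)} \textit{Estimate of the distant eigenvalues.}
Let $z\in Z$ with $|\xi|>K\kappa$. By \eqref{2-6}, $\Re\xi\le2\gamma\kappa$. Therefore,
\[ |\hat b(\xi)|^N\le e^{\gamma\tau\kappa}\Big(\frac{K\kappa}{e|\xi|}\Big)^N,\qquad|\hat g(\tau\xi/2)|\le Ce^{\gamma\tau\kappa}e^{-c|\xi|^{2/3}}, \]
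where the second bound is \eqref{3-1}. The product over $Z'$ has modulus at most $p\,(|\xi|/K\kappa)^N$. Consequently,
\[ |\hat\vartheta(z)|\le Cp\,e^{2\gamma\tau\kappa}e^{-R\kappa}e^{-c|\xi|^{2/3}}. \]
By \eqref{2-7}, we have $\kappa(z)\le\kappa+C|\xi|^{1/2}$. So \eqref{3-4} gives
\begin{equation}\label{4-3}
\sum_{z\ne z_0}|\hat\vartheta(z)|\,\|\Pi_zU\|\le Cp\,e^{2\gamma\tau\kappa}I\sum_{z\in Z}e^{C|z-z_0|^{1/2}-c|z-z_0|^{2/3}}\le Cp\,e^{2\gamma\tau\kappa}I .
\end{equation}
The last series is bounded independently of $z_0$, because the imaginary parts of the points of $Z$ are separated.

\medskip
\textbf{(iv)} \textit{Conclusion.}
We have
\[ e^{z_0\tau}\CC\Pi_{z_0}U=\int_0^\tau\vartheta(t)Y(t)\,dt-\sum_{z\ne z_0}e^{z\tau}\hat\vartheta(z)\,\CC\Pi_zU . \]
From step (i), \eqref{4-2}, \eqref{4-3} and \eqref{2-6}, we get $\|\CC\Pi_{z_0}U\|\le Cp\,e^{4\gamma\tau\kappa}I$. Finally, $p\le e^{\gamma\tau\kappa}$ for large $\kappa$ by Lemma~\ref{count}.
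\end{proof}

\begin{theorem}\label{main}
Let $n\in\{2,3\}$, $\alpha>0$ and $T>0$. Let $\omega\subset\Omega$ be measurable with positive measure, and let $d$ be its essential distance from the plate. Then the system \eqref{1-1}--\eqref{1-3} is null controllable in time $T$ if and only if
\[ T>\frac{2d}{1+\Re\sqrt{1+i\alpha}}\,. \]
In particular, it is null controllable in every positive time exactly when $d=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{gen}, we have to show that \eqref{obs} holds if and only if $\gamma T>d$.

Assume that $\gamma T>d$. We choose $\varepsilon>0$ and $\tau\in(0,1]$ with $2\tau\le T$ and $d+\varepsilon+5\gamma\tau<\gamma T$. Lemma~\ref{space} and Proposition~\ref{key} give
\[ \|\Pi_zU\|\le Ce^{(d+\varepsilon+5\gamma\tau)\kappa(z)}I_{2\tau}(U) \]
for all but finitely many $z\in Z$, and the remaining ones are covered by \eqref{3-4}. Using \eqref{2-8}, \eqref{3-3} and $\Re z=-\gamma\kappa(z)+O(1)$, we obtain
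\[ \|\TT(T)U\|\le C\,I_{2\tau}(U)\Big(1+\sum_{z\in Z}e^{-(\gamma T-d-\varepsilon-5\gamma\tau)\kappa(z)}\Big). \]
The series converges, since each integer is equal to $\kappa(z)^2$ for at most two $z\in Z$. This proves \eqref{obs}.

Now assume that $\gamma T\le d$. We take $U=\Phi_{z,k}$ with $z=z^+_\kappa$ and $\kappa=|k|\ge\kappa_0$. As $\|U\|\ge1$, Lemma~\ref{eig}~b) gives $\|\TT(T)U\|\ge ce^{-\gamma\kappa T}\ge ce^{-\kappa d}$. On the other hand, \eqref{2-6} and Lemma~\ref{eig}~c) show that
\[ I_T(U)^2\le C\int_0^Te^{-\gamma\kappa t}\,dt\int_d^Le^{-2\kappa y}\,dy\le C\kappa^{-2}e^{-2\kappa d}. \]
Letting $\kappa\to\infty$, we see that \eqref{obs} fails.
\end{proof}

\end{document}
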